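\documentclass[reqno,11pt,twoside]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\FF}{{\mathbb F}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\q}{/\!\!/}
\newcommand{\nz}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
\LARGE\textsf{A short proof that the $c_2$ invariant is invariant}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent Doryn proved that the parametric and the dual parametric $c_2$
invariants of a log-divergent graph agree if the graph is duality admissible.
We give a short proof, by linear algebra over $\FF_q$, which needs no such
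hypothesis: it applies to every log-divergent graph with at least 3 loops and
to every prime power $q$. It also shows that all these graphs are duality
admissible, as Doryn conjectured, and that their $c_2$ invariants in all four
representations of the Feynman period are equal.
\end{abstract}

\section*{Introduction}

The period of a Feynman graph can be written as an integral in parametric
space, dual parametric space, momentum space or position space. Counting the
points of the polar locus of the integrand over a finite field gives a $c_2$
invariant in each of the four cases. This article is about the equality of
these invariants.

All graphs are connected, and multiple edges and self-loops are allowed. Let
$G$ have $N_G$ edges, $n_G+1$ vertices and loop number $h_G=N_G-n_G$. Its graph
polynomial and its dual graph polynomial are the sums over spanning trees
\begin{equation}\label{polys}
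\Psi_G=\sum_T\prod_{e\notin T}\alpha_e,\qquad
\varphi_G=\sum_T\prod_{e\in T}\alpha_e .
\end{equation}
We call $G$ \emph{log-divergent} if $N_G=2h_G$, that is, if $h_G=n_G$. Fix a
prime power $q$, and let $[f]$ be the number of zeros of a polynomial $f$ in
affine space over $\FF_q$. For a log-divergent graph with $h_G\geq2$, both
$[\Psi_G]$ and $[\varphi_G]$ are multiples of $q^2$ (this is reproved below),
and one puts
\begin{equation}
c_2(G)_q:=[\Psi_G]/q^2 \bmod q,\qquad
c_2^{dual}(G)_q:=[\varphi_G]/q^2 \bmod q .
\end{equation}
The invariants $c_2^{mom}(G)_q$ and $c_2^{pos}(G)_q$ are defined in the same
way from the product of the inverse propagators, see Section~\ref{sec3}.

The equality $c_2=c_2^{dual}$ was observed experimentally by Schnetz for
primitive graphs of $\phi^4$ theory (\cite{Sch}, Remark 2.11). For
log-divergent graphs with $h_G\geq3$, Brown, Schnetz and Yeats \cite{BSY} proved
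$c_2^{mom}=c_2$, and Doryn \cite{D1} proved $c_2^{pos}=c_2^{dual}$. The main
theorem of \cite{D1} (Theorem 5 there) is that $c_2=c_2^{dual}$ if $G$ is, in
addition, \emph{duality admissible}. This means that $q^3$ divides
$[\varphi_\gamma]$ for a certain family of subquotients $\gamma$ of $G$ (see
Definition~\ref{defadm}). Doryn conjectured that the condition always holds. He
verified it for planar graphs and for graphs whose subquotients have cycles of
length at most 3, and in \cite{D2} he treated cycles of length 4. Panzer and
Yeats mention the general equality $c_2=c_2^{dual}$ as open (\cite{PY},
Section 5.3). Our main result is the following (Theorem~\ref{main}).

\begin{theorem}\label{intro1}
Every log-divergent graph $G$ with $h_G\geq3$ satisfies
$c_2(G)_q=c_2^{dual}(G)_q$ for all prime powers $q$.
\end{theorem}

A duality admissible graph is by definition log-divergent with $h_G\geq3$, so
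this contains Doryn's theorem. The proof has two steps. The first, in
Section~\ref{sec1}, is the identity
\begin{equation}\label{idea}
\sum_{I}\nz{\Psi_G^I}=\sum_{I}\nz{\varphi_G^I},
\end{equation}
where $I$ runs over the sets of edges, $f^I$ is the derivative of $f$ in the
variables indexed by $I$, and $\nz{f}$ counts the points with $f\neq0$. It comes
from the stratification by coordinate tori, which was used for this comparison
by Stanley (\cite{St}, Section 2) and Stembridge (\cite{Ste}, Proposition 4.1),
and again in \cite{D1}. These authors solve for the count of $\Psi_G$ by
inclusion-exclusion. By keeping the relation in the symmetric form
(\ref{idea}), we avoid the iterated substitutions of \cite{D1} and the
enumeration of small subquotients that they require.

The second step, in Section~\ref{sec2}, shows that every term of (\ref{idea})
with $I\neq\emptyset$ is a multiple of $q^3$. Such divisibility was previously
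obtained by eliminating the variables at a 3-valent vertex (\cite{Sch},
Corollary 2.10; \cite{BrSch}) or on a short cycle (\cite{D1}, \cite{D2}), and
then applying a theorem of Chevalley--Warning type. We show that it holds for
the determinant of any symmetric matrix of linear forms in sufficiently many
variables. The tool is M\"obius inversion over subspaces, a standard device for
counting matrices by rank (see for instance \cite{GR}, Section 2).

Section~\ref{sec3} is not needed for Theorem~\ref{intro1}. There we rederive
$c_2^{mom}=c_2$ and $c_2^{pos}=c_2^{dual}$ from the same two steps. In
Section~\ref{sec4} we prove Theorem~\ref{intro1}, together with Conjecture 4 of
\cite{D1} and the unconditional form of Theorem 6 of \cite{D1}:

\begin{theorem}\label{intro2}
Every log-divergent graph $G$ with $h_G\geq3$ is duality admissible, and its
four $c_2$ invariants are equal.
\end{theorem}

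The only results we quote in these proofs are the matrix-tree theorem and the
$q$-binomial theorem.

\section{Graph polynomials and the Cremona transformation}\label{sec1}

Let $E$ be a finite set, and let $f\in\ZZ[\{\alpha_e\}_{e\in E}]$ have degree at
most one in each variable. Its \emph{Cremona transform} is
$\iota(f):=f(1/\alpha)\prod_{e\in E}\alpha_e$. For a graph with edge set $E$,
the map $\iota$ interchanges $\Psi_G$ and $\varphi_G$.

For disjoint $I,J\subset E$, we obtain $f^I_J$ from $f$ by differentiating once
in each $\alpha_i$, $i\in I$, and setting $\alpha_j=0$ for $j\in J$. Empty index
sets are omitted. We always regard $f^I_J$ as a polynomial in all the variables
indexed by $E\setminus(I\cup J)$, whether or not they occur in it.

For a polynomial $f$ in $m$ variables, put
\begin{equation}
\nz{f}:=\#\{\alpha\in\FF_q^m\mid f(\alpha)\neq0\}=q^m-[f],
\end{equation}
and let $\nz{f}'$ be the number of those points that lie in
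$(\FF_q^\times)^m$. In particular $\nz{0}=0$.

\begin{proposition}\label{cremona}
Let $f$ have degree at most one in each variable, and let $g=\iota(f)$. Then
\begin{equation}\label{eqcremona}
\sum_{I\subset E}\nz{f^I}=\sum_{J\subset E}\nz{g^J}.
\end{equation}
\end{proposition}
\begin{proof}
Sort the points by their sets of vanishing coordinates. The left hand side
becomes $\sum\nz{f^I_J}'$ and the right hand side becomes $\sum\nz{g^J_I}'$,
both sums being over all ordered pairs of disjoint sets $I,J\subset E$. Write
$f=\sum_B c_B\alpha^B$ with $\alpha^B=\prod_{e\in B}\alpha_e$. Then
$g=\sum_Bc_B\alpha^{E\setminus B}$, and
\[
f^I_J=\sum_{I\subset B\subset E\setminus J}c_B\,\alpha^{B\setminus I},\qquad
g^J_I=\sum_{I\subset B\subset E\setminus J}c_B\,\alpha^{E\setminus(B\cup J)} .
\]
So $g^J_I$ is the Cremona transform of $f^I_J$ in the remaining variables.
Inverting these variables gives $\nz{f^I_J}'=\nz{g^J_I}'$.
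\end{proof}

Geometrically, both sides of (\ref{eqcremona}) count the complement of one and
the same hypersurface in $(\PP^1)^E$. On the left its points are sorted by the
coordinates equal to $\infty$, and on the right by those equal to $0$.

\begin{definition}
A polynomial in $m$ variables has \emph{type} $(m,r)$ if it is the determinant
of a symmetric $r\times r$ matrix whose entries are homogeneous linear forms
with integer coefficients. For $r=0$ the determinant is $1$.
\end{definition}

Orient the edges of $G$, and let $\Delta(\alpha)$ be the diagonal matrix of the
edge variables. Let $A$ be the $N_G\times n_G$ matrix obtained from the signed
incidence matrix by removing the column of one vertex. Let $C$ be an
$N_G\times h_G$ matrix whose columns are a basis of the lattice of cycles
$H_1(G,\ZZ)\subset\ZZ^E$. The two forms of the matrix-tree theorem (see
\cite{St}, Section 3, and \cite{BEK}, Section 2) are
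\begin{equation}\label{mt}
\varphi_G=\det\big(A^t\Delta(\alpha)A\big),\qquad
\Psi_G=\det\big(C^t\Delta(\alpha)C\big).
\end{equation}
Thus $\varphi_G$ has type $(N_G,n_G)$ and $\Psi_G$ has type $(N_G,h_G)$.

\begin{lemma}\label{types}
Let $G$ be log-divergent with $h_G=n$, and let $f$ be $\Psi_G$ or $\varphi_G$.
For disjoint $I,J\subset E$, the polynomial $f^I_J$ is zero or has type
$(2n-|I|-|J|,\;n-|I|)$.
\end{lemma}
\begin{proof}
By (\ref{polys}), both $(\Psi_G)^I_J$ and $(\varphi_G)^J_I$ are sums over the
spanning trees $T$ that contain $J$ and avoid $I$. If there is no such tree,
both are zero. Otherwise the graph $\gamma=G\backslash I\q J$, with $I$ deleted
and $J$ contracted, is connected and has $h_\gamma=n-|I|$ and
$n_\gamma=n-|J|$. Its spanning trees are the sets $T\setminus J$. Hence
$(\Psi_G)^I_J=\Psi_\gamma$ and $(\varphi_G)^J_I=\varphi_\gamma$, and we apply
(\ref{mt}) to $\gamma$.
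\end{proof}

\section{Symmetric determinants modulo $q^3$}\label{sec2}

\begin{proposition}\label{div}
Let $f$ be a polynomial of type $(m,r)$.
\begin{enumerate}
\item[\textbf{i).}] If $m\geq r+1$, then $\nz{f}\equiv0\bmod q$.
\item[\textbf{ii).}] If $m\geq r+2$ and $m\geq2r$, then
$\nz{f}\equiv0\bmod q^2$.
\item[\textbf{iii).}] If $m\geq r+3$ and $m\geq2r+1$, then
$\nz{f}\equiv0\bmod q^3$.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $f=\det M(\alpha)$ as in the definition. For a subspace
$U\subset\FF_q^r$, the points $\alpha\in\FF_q^m$ with $U\subset\ker M(\alpha)$
form a vector space. Let $d(U)$ be its dimension.

Let $\binom ck_q$ be the number of $k$-dimensional subspaces of $\FF_q^c$. The
$q$-binomial theorem
$\sum_k\binom ck_q\,q^{\binom k2}t^k=\prod_{i=0}^{c-1}(1+q^it)$, taken at
$t=-1$ and $c=\dim\ker M(\alpha)$, gives
\[
\sum_{U\subset\ker M(\alpha)}(-1)^{\dim U}q^{\binom{\dim U}2}=
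\begin{cases}1&\text{if }f(\alpha)\neq0,\\0&\text{if }f(\alpha)=0.\end{cases}
\]
Summing over $\alpha$, we get
\begin{equation}\label{moebius}
\nz{f}=\sum_{U\subset\FF_q^r}(-1)^{\dim U}q^{\binom{\dim U}2+d(U)} .
\end{equation}

Let $\dim U=k$, and choose an invertible matrix $P$ whose first $k$ columns span
$U$. Then $U\subset\ker M(\alpha)$ if and only if the first $k$ columns of
$P^tM(\alpha)P$ vanish. This matrix is symmetric, so among these $kr$ linear
conditions on $\alpha$, the $\binom k2$ above the diagonal repeat conditions
below it. Therefore
\begin{equation}\label{bound}
d(U)\geq m-kr+\tbinom k2 .
\end{equation}
Together with $d(U)\geq0$, this bounds the exponents in (\ref{moebius}) from
below:
\[
\begin{array}{c|c|c|c|c}
\dim U&0&1&2&\geq3\\\hline
\text{exponent of $q$ is at least}&m&m-r&\max(1,\,m-2r+2)&3
\end{array}
\]
In each of the three cases, every term of (\ref{moebius}) is a multiple of the
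stated power of $q$.
\end{proof}

By (\ref{mt}) and part \textbf{(ii)}, the invariants $c_2(G)_q$ and
$c_2^{dual}(G)_q$ are defined for every log-divergent graph with $h_G\geq2$.

\section{The $c_2$ invariant in position and momentum space}\label{sec3}

Let $G$ be log-divergent with $h_G=n\geq3$. We treat the two spaces together.
In the notation of (\ref{mt}), put $(L,f)=(A,\varphi_G)$ for position space and
$(L,f)=(C,\Psi_G)$ for momentum space. Then $f=\det M(\alpha)$ with
$M(\alpha)=L^t\Delta(\alpha)L$.

The $n$ vertex positions, respectively loop momenta, are 4-vectors. We collect
their $j$-th components in a vector $x^j\in\FF_q^n$. For the metric used in
\cite{BSY} and \cite{D1}, the inverse propagator of the edge $e$ is
\begin{equation}
Q_e(x)=(Lx^1)_e(Lx^2)_e+(Lx^3)_e(Lx^4)_e .
\end{equation}
Let $Q=\prod_{e\in E}Q_e$, a polynomial in $4n$ variables. The invariant
$c_2^{pos}(G)_q$, respectively $c_2^{mom}(G)_q$, is $[Q]/q^2\bmod q$.

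The next theorem is due to \cite{BSY} in momentum space and to \cite{D1} in
position space. We start as they do, with inclusion-exclusion and the Schwinger
trick. Formula (\ref{moebius}) then replaces their study of the singular locus.

\begin{theorem}\label{schwinger}
In both cases $[Q]\equiv[f]\bmod q^3$. Hence $c_2^{pos}(G)_q$ and
$c_2^{mom}(G)_q$ are defined, and
\begin{equation}
c_2^{pos}(G)_q=c_2^{dual}(G)_q,\qquad c_2^{mom}(G)_q=c_2(G)_q .
\end{equation}
\end{theorem}
\begin{proof}
It suffices to prove $\nz{Q}\equiv\nz{f}\bmod q^3$. For $J\subset E$, let $Z_J$
be the number of $x$ with $Q_e(x)=0$ for all $e\notin J$. Since $|E|=2n$ is
even, inclusion-exclusion gives
\begin{equation}\label{incl}
\nz{Q}=\sum_{J\subset E}(-1)^{|J|}Z_J .
\end{equation}
Apply a non-trivial additive character of $\FF_q$ to both sides of
\[
\sum_e\alpha_eQ_e(x)=(x^2)^tM(\alpha)x^1+(x^4)^tM(\alpha)x^3 ,
\]
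and sum over all $x$ and all $\alpha$ that vanish on $J$. On the left, summing
over $\alpha$ first gives $q^{2n-|J|}Z_J$. On the right, summing over $x^2$ and
$x^4$ first gives $q^{2n}\sum_\alpha|\ker M(\alpha)|^2$. Thus
\begin{equation}\label{ZJ}
Z_J=q^{|J|}\sum_{\alpha|_J=0}|\ker M(\alpha)|^2
\equiv q^{|J|}\nz{f_J}\mod q^{|J|+2}.
\end{equation}

We claim that $q^3\,|\,Z_J$ for $J\neq\emptyset$. For $|J|\geq3$ this is
immediate from (\ref{ZJ}). For $|J|=2$, the polynomial $f_J$ has type
$(2n-2,n)$, and Proposition~\ref{div}, \textbf{(i)} applies. For $J=\{e\}$ we
need $q^2\,|\,\nz{f_e}$. With $g=\iota(f)$, the Cremona transform of $f_e$ is
$g^e$, so Proposition~\ref{cremona} gives
\[
\nz{f_e}=\sum_{I\subset E\setminus\{e\}}\nz{g^{I\cup\{e\}}}
-\sum_{\emptyset\neq I\subset E\setminus\{e\}}\nz{f^I_e}.
\]
By Lemma~\ref{types}, the non-zero polynomials in the two sums have the types
$(2n-1-|I|,\,n-1-|I|)$ and $(2n-1-|I|,\,n-|I|)$, the latter with $|I|\geq1$.
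Proposition~\ref{div}, \textbf{(ii)} applies to all of them, and the claim
follows.

It remains to compute $Z_\emptyset$. By (\ref{ZJ}), it counts the triples
$(\alpha,x^1,x^3)$ with $x^1,x^3\in\ker M(\alpha)$. Put
$S_k=\sum_{\dim U=k}q^{d(U)}$. Sorting the triples by the span $U$ of $x^1$ and
$x^3$, we find
\[
Z_\emptyset=S_0+(q^2-1)S_1+(q^2-1)(q^2-q)S_2 .
\]
By (\ref{bound}) with $(m,r)=(2n,n)$, the numbers $S_0$ and $S_1$ are multiples
of $q^3$, and $S_2$ is a multiple of $q$. So $Z_\emptyset\equiv qS_2\bmod q^3$.
By (\ref{moebius}), also $\nz{f}\equiv qS_2\bmod q^3$. Now (\ref{incl}) finishes
the proof.
\end{proof}

\section{The $c_2$ invariant under dualization}\label{sec4}

We first deal with the hypothesis of Doryn's theorem, although our proof of
Theorem~\ref{main} does not use it.

\begin{definition}[\cite{D1}, Section 4]\label{defadm}
Let $G$ be log-divergent with $h_G=n\geq3$. It is \emph{duality admissible} if
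$q^3$ divides $[(\varphi_G)^J_I]$ whenever $I,J\subset E$ are disjoint,
$|I|<|J|\leq n$ and $|I|\leq n-3$.
\end{definition}

The bound $|J|\leq n$ is implicit in \cite{D1}: for larger $J$ the polynomial
vanishes identically, and such terms are taken to be zero there.

\begin{proposition}\label{adm}
Every log-divergent graph with $h_G\geq3$ is duality admissible.
\end{proposition}
\begin{proof}
Put $m=2n-|I|-|J|$ and $r=n-|J|\geq0$. Then $m-r=n-|I|\geq3$ and
$m-2r=|J|-|I|\geq1$. By Lemma~\ref{types} and Proposition~\ref{div},
\textbf{(iii)}, the number $[(\varphi_G)^J_I]=q^m-\nz{(\varphi_G)^J_I}$ is a
multiple of $q^3$.
\end{proof}

We come to the main theorem.

\begin{theorem}\label{main}
For every log-divergent graph $G$ with $h_G\geq3$ and every prime power $q$,
\begin{equation}
c_2(G)_q=c_2^{dual}(G)_q .
\end{equation}
\end{theorem}
\begin{proof}
Put $n=h_G$. Proposition~\ref{cremona} gives
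\[
\nz{\Psi_G}+\sum_{I\neq\emptyset}\nz{\Psi_G^I}
=\nz{\varphi_G}+\sum_{I\neq\emptyset}\nz{\varphi_G^I}.
\]
By Lemma~\ref{types}, each polynomial under the summation signs is zero or has
type $(m,r)=(2n-|I|,\,n-|I|)$. Here $m-r=n\geq3$ and $m-2r=|I|\geq1$, so both
sums are multiples of $q^3$ by Proposition~\ref{div}, \textbf{(iii)}. Hence
$\nz{\Psi_G}\equiv\nz{\varphi_G}\bmod q^3$. Subtracting from $q^{2n}$, we obtain
$[\Psi_G]\equiv[\varphi_G]\bmod q^3$.
\end{proof}

Theorems~\ref{schwinger} and \ref{main} give the following corollary. With
Proposition~\ref{adm}, it completes the proof of Theorem~\ref{intro2}.

\begin{corollary}
For every log-divergent graph $G$ with $h_G\geq3$,
\begin{equation}
c_2^{mom}(G)_q=c_2(G)_q=c_2^{dual}(G)_q=c_2^{pos}(G)_q .
\end{equation}
\end{corollary}

\begin{remark}
The bound $h_G\geq3$ cannot be lowered. A triple edge with one pendant edge
attached (the graph $G_2$ of \cite{D1}, Section 4) is log-divergent with two
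loops. It has $\Psi_G=\alpha_1\alpha_2+\alpha_1\alpha_3+\alpha_2\alpha_3$ and
$\varphi_G=(\alpha_1+\alpha_2+\alpha_3)\alpha_4$. Counting in $\FF_q^4$ gives
$[\Psi_G]=q^3$ and $[\varphi_G]=2q^3-q^2$, so $c_2(G)_q=0$ while
$c_2^{dual}(G)_q=-1$.
\end{remark}

\end{document}
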